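\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\gR}{\mathbf{R}}
\newcommand{\gC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\ord}{\mathop{\rm ord}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\Remark}{\vskip 6pt\noindent{\bf Remark. }}
\newcommand{\Step}[1]{\vskip 6pt\noindent{\bf #1 }}

\title{Diffraction by a Dirichlet wedge of arbitrary angle on a discrete planar lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scattering of a plane wave by an arbitrary convex Dirichlet wedge on a square lattice is considered. The field is represented by a Sommerfeld integral, whose transformant is unique up to an additive constant. If both faces run along axes or diagonals of the lattice, the transformant is an explicit algebraic function. For any other wedge it is not algebraic, and it obeys no linear differential equation with rational coefficients. This is proved for every incident wave if a face has an irrational slope, and for all but countably many incident waves otherwise. Thus the algebraic solution found by Shanin and Korolkov for a right angle extends to exactly four wedges.
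\end{abstract}

\section*{NOTATIONS}
\begin{tabular}{cp{0.72\textwidth}}
$K$, $\lambda$ & wavenumber parameter, and $\lambda=4-K^2$\\
$\phi_1$, $\phi_2$, $\Phi$ & directions of the faces, and $\Phi=\phi_2-\phi_1$\\
$\Omega$, $B$ & free nodes and blocked nodes\\
$w_b$ & plane wave $x^my^n$ at the node $b=(m,n)$\\
$\gR$, $\omega$ & dispersion torus and its holomorphic form (\ref{omega})\\
$\gamma$, $\psi$ & decay vector of a plane wave and its polar angle\\
$\gC$, $\theta$, $T$ & cylinder covering $\gR$, its coordinate and its period\\
$D_\phi$, $D$ & bands on $\gC$, see (\ref{bands})\\
$F_\phi$ & flux through the path $\Gamma_\phi$, see (\ref{flux})\\
$A$, $\theta_0$ & Sommerfeld transformant and its pole in $D$\\
$g$ & residue kernel (\ref{g})\\
$\FF$ & algebraic closure of $\mathbb{Q}(\lambda)$ in $\mathbb{C}$
\end{tabular}

\section{Introduction}

This paper takes up a problem studied by Shanin and Korolkov \cite{SK20,SK22}. A wave field on a square lattice obeys the 5-point Helmholtz equation and vanishes at the nodes of a closed angle. When the angle is the first quadrant, the field scattered from a plane wave was written in \cite{SK20} as a Sommerfeld integral on the dispersion torus. The main result of \cite{SK22} is that the transformant of this integral is an explicit algebraic function. The method has since been applied to a half-line on a triangular lattice \cite{MSK}, and the right angle has been recast as a matrix Wiener--Hopf problem \cite{KAK}. In all these works the faces are lines of symmetry of the lattice.

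In a continuous medium the transformant is algebraic whenever the angle of the wedge is a rational multiple of $\pi$, and the orientation of the wedge plays no role. On a lattice a general face is a staircase, periodic or quasi-periodic, and there is no reflection principle. Our aim is to construct the transformant for every convex wedge and to find all wedges for which it is algebraic. These turn out to be the wedges whose faces are axes or diagonals. For example, the right angle spanned by the vectors $(2,1)$ and $(-1,2)$ is not among them. For periodic staircases, the negative statement is proved for all incident waves outside an explicit countable set.

Closely related questions are studied in the enumeration of lattice walks, where the source is a point rather than a plane wave. Simple walks in cones bounded by axes or diagonals were counted by Bousquet-M\'elou \cite{BM} and Budd \cite{Budd}. Elvey Price \cite{EP} classified walks with small steps in cones made of quadrants. We use his idea of gluing the generating functions of convex parts of a cone on a covering of the torus, and our positive result follows the reflection method of \cite{FIM,SK20,EP}. The main new part is the converse. An oblique rational face corresponds to a walk with large steps, for which the reflection group is replaced by a multivalued orbit \cite{BBM,BH}. Proving non-holonomy by producing infinitely many singular points goes back to \cite{BMP}, see also \cite{KR}. In our problem a singular point is only guaranteed to pass to some of its images, so it is not enough to know that the orbit is infinite. The test of \cite{BRS}, based on the irrationality of a critical exponent, concerns the dependence on frequency and does not distinguish between two right angles. For irrational faces we adapt the method of right limits \cite{BS}.

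The contents of the sections are as follows.

In {\bf Section~\ref{sec2}} the transformant is constructed for an arbitrary wedge, and the main result, Theorem~\ref{th_main}, is formulated.

In {\bf Section~\ref{sec3}} the transformant is found explicitly for faces along axes and diagonals.

In {\bf Section~\ref{sec4}} we show that all other pairs of rational faces produce infinitely many singular points.

In {\bf Section~\ref{sec5}} a face of irrational slope is treated.

The {\bf Appendices} contain the uniformization of the torus and the proof of the Sommerfeld representation.

\section{The Sommerfeld integral for an arbitrary lattice wedge}
\label{sec2}

\subsection{Problem formulation}

Denote the nodes by $b=(m,n)\in\ZZ^2$, and write $a\sim b$ for neighboring nodes. The discrete Helmholtz equation is
\begin{equation}
\sum_{a\sim b}u(a)=\lambda\,u(b),\qquad \lambda=4-K^2 .
\label{helm}
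\end{equation}
We assume throughout that $\lambda\notin[-4,4]$. This covers all $K$ with $\im K^2\ne0$.

Fix real numbers $\phi_1,\phi_2$ with
\[
\pi<\Phi<2\pi,\qquad \Phi=\phi_2-\phi_1 .
\]
The rays from the origin in the directions $\phi_1$ and $\phi_2$ are the {\em faces}. Let $\Omega$ be the set of nonzero nodes with $\phi_1<\arg b<\phi_2$. The remaining nodes form the obstacle $B$, which fills a closed convex angle. A face is {\em rational} if it contains a nonzero node, and {\em irrational} otherwise. It is a {\em mirror} face if it runs along an axis or a diagonal, i.~e.\ if $\phi_j\in\frac\pi4\ZZ$.

A plane wave $w_b=x^my^n$ obeys (\ref{helm}) if
\begin{equation}
x+x^{-1}+y+y^{-1}=\lambda .
\label{disp}
\end{equation}
An {\em incident wave} is a plane wave $u_{\rm in}(b)=x_{\rm in}^my_{\rm in}^n$ that decays along both faces:
\begin{equation}
|x_{\rm in}|^{\cos\phi_j}\,|y_{\rm in}|^{\sin\phi_j}<1,\qquad j=1,2.
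\label{inc}
\end{equation}
For $\phi_1=\pi/2$, $\phi_2=2\pi$ this is the assumption $|x_{\rm in}|<1$, $|y_{\rm in}|<1$ of \cite{SK22}. The total field $u=u_{\rm in}+u_{\rm sc}$ should vanish on $B$ and obey (\ref{helm}) on $\Omega$, with $u_{\rm sc}\in l_2(\ZZ^2)$.

This problem has a unique solution. Indeed, $u_{\rm in}\in l_2(B)$ by (\ref{inc}), and the adjacency operator of $\Omega$ is self-adjoint with norm at most~4. Note that $u$ is bounded within any fixed distance of the faces.

\subsection{The torus $\gR$ and the cylinder $\gC$}

Let $\gR$ be the closure of the curve (\ref{disp}) in $\overline{\mathbb C}\times\overline{\mathbb C}$. Since $\lambda\ne0,\pm4$, it is a smooth curve of bidegree $(2,2)$, hence a torus. The closure adds four {\em points at infinity}
\[
(0,0),\quad(\infty,0),\quad(\infty,\infty),\quad(0,\infty).
\]
At each of them $x$ and $y$ have a simple zero or a simple pole. All other points are called {\em finite}. The form
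\begin{equation}
\omega=\frac{dx}{x(y-y^{-1})}=-\frac{dy}{y(x-x^{-1})}
\label{omega}
\end{equation}
is holomorphic on $\gR$ and has no zeros. Define the derivation $\partial$ by $df=(\partial f)\,\omega$.

The {\em decay vector} of a plane wave is $\gamma=-(\log|x|,\log|y|)$, so that $|w_b|=e^{-\gamma\cdot b}$. It never vanishes, because $\lambda\notin[-4,4]$. Its polar angle $\psi$ is a continuous map from $\gR$ to the circle. At the points at infinity listed above, $\psi$ equals $\pi/4$, $3\pi/4$, $5\pi/4$, $7\pi/4$.

Each of the eight symmetries $\sigma$ of the lattice fixing the origin acts on $\gR$ by the rule $w_{\sigma b}(\sigma s)=w_b(s)$, and it takes $\gamma$ to $\sigma\gamma$. The rotations preserve $\omega$, and the reflections change its sign.

Let $\gC$ be the covering of $\gR$ formed by the pairs (point of $\gR$, real value of $\psi$ at this point). On $\gC$ the angle $\psi$ is a real function. Introduce the bands
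\begin{equation}
D_\phi=\{|\psi-\phi|<\pi/2\},\qquad D=\bigcup_{\phi_1\le\phi\le\phi_2}D_\phi .
\label{bands}
\end{equation}
The band $D_\phi$ projects one-to-one onto the set of plane waves decaying in the direction $\phi$, together with one or two points at infinity. We identify $D_\phi$ with its projection.

\begin{proposition}
\label{pr_cyl}
a) Each band $D_\phi$ is connected, and so is $D$.

b) There are a non-real number $T$ and a coordinate $\theta$, with $d\theta$ proportional to $\omega$, such that
\[
\gC=\mathbb{C}/T\ZZ,\qquad \gR=\mathbb{C}/(2\pi\ZZ+T\ZZ).
\]
For $\phi\in\frac\pi4\ZZ$, the reflection in the line of direction $\phi$ acts on $\gC$ as $\theta\mapsto2\phi-\theta$, and it takes $\psi$ to $2\phi-\psi$.
\end{proposition}

The proof is given in Appendix~1.

\subsection{Construction of the transformant}

For $\phi\in[\phi_1,\phi_2]$ introduce a path $\Gamma_\phi$ in the physical plane. It starts near the origin, just before the direction $\phi_2$, turns clockwise about the origin to the direction $\phi$, and then follows the ray to infinity. It leaves the nodes of the ray on its right if $\phi<\phi_2$, and on its left if $\phi=\phi_2$. All these paths start in the same unit cell.

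Write each edge crossed by $\Gamma_\phi$ as $(a,a')$, with $a$ on the right of the path. These edges are of two kinds:
\begin{itemize}
\item the edges $(0,a')$ with $\phi<\arg a'<\phi_2$;
\item the edges between nonzero nodes with $\arg a\le\phi<\arg a'$, the argument being continuous along the edge (for $\phi=\phi_2$ the condition is $\arg a<\phi\le\arg a'$).
\end{itemize}
For a function $f$ on the lattice define the {\em flux}
\begin{equation}
F_\phi[f]=\sum_{(a,a')}\bigl(f(a')\,w_a-f(a)\,w_{a'}\bigr).
\label{flux}
\end{equation}
It is a function of the plane wave $w$, and is a lattice counterpart of the inversion formula of Malyuzhinets \cite{Mal}.

\begin{proposition}
\label{pr_flux}
a) The series $F_\phi[u_{\rm sc}]$ converges on $D_\phi$ to a meromorphic function, holomorphic at all finite points. These functions agree on the intersections of the bands.

b) There is a rational function $Q$ on $\gR$ such that $F_\phi[u_{\rm in}]=Q$ whenever $u_{\rm in}w$ decays in the direction $\phi$. The only finite pole of $Q$ is $(x_{\rm in}^{-1},y_{\rm in}^{-1})$. It is simple, and the residue of $Q\,\omega$ there is~1.
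\end{proposition}

\Proof a) The function $u_{\rm sc}$ is bounded. On each compact subset of $D_\phi$, all but finitely many $w_a$ in (\ref{flux}) are holomorphic and decay exponentially in $|a|$, uniformly on the subset. This gives the first claim.

Let $\phi<\phi'$, and take a finite point of $D_\phi\cap D_{\phi'}$. Then $\phi'-\phi<\pi$, and $w$ decays exponentially on the set $G$ of the nodes of $\Omega$ with $\phi<\arg a\le\phi'$. Both $u_{\rm sc}$ and $w$ obey (\ref{helm}) on $G$, so
\[
0=\sum_{a\in G}\sum_{c\sim a}\bigl(u_{\rm sc}(a)w_c-u_{\rm sc}(c)w_a\bigr).
\]
The edges inside $G$ cancel, and the rest of the sum is $F_\phi[u_{\rm sc}]-F_{\phi'}[u_{\rm sc}]$.

b) Since both $(x,y)$ and $(x_{\rm in},y_{\rm in})$ obey (\ref{disp}), we may define
\begin{equation}
Q_0=\frac{xx_{\rm in}(y_{\rm in}-y)}{1-xx_{\rm in}}=\frac{yy_{\rm in}(x-x_{\rm in})}{1-yy_{\rm in}} .
\label{Q0}
\end{equation}
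Assign the value $Q_0\,(xx_{\rm in})^m(yy_{\rm in})^n$ to the unit cell with the lower left corner $(m,n)$. By (\ref{Q0}), each term of $F_\phi[u_{\rm in}]$ equals the value in the cell before the crossing minus the value in the cell after it. The sum telescopes to the value $Q$ in the starting cell. A finite pole requires $xx_{\rm in}=yy_{\rm in}=1$. Its order and residue follow from the first expressions in (\ref{omega}) and (\ref{Q0}) if $y_{\rm in}\ne\pm1$, and from the second ones otherwise. $\square$

\vskip 6pt
Define the {\em Sommerfeld transformant} on $D$ by
\[
A=Q+F_\phi[u_{\rm sc}]\qquad\mbox{on } D_\phi .
\]
By Proposition~\ref{pr_flux}, $A=F_\phi[u]$ near each point at infinity in $D_\phi$. By (\ref{inc}), $A=F_{\phi_j}[u]$ on the whole band $D_{\phi_j}$, $j=1,2$.

\begin{theorem}
\label{th_rep}
a) The function $A$ is meromorphic on $D$ and has exactly one pole $\theta_0$ there. This pole is simple, lies over $(x_{\rm in}^{-1},y_{\rm in}^{-1})$, and satisfies
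\[
\phi_1+\pi/2<\psi(\theta_0)<\phi_2-\pi/2,\qquad \Res_{\theta_0}A\,\omega=1 .
\]

b) For every $b\in\Omega$ the total field is given by the Sommerfeld integral
\begin{equation}
u(b)=-\frac1{2\pi i}\int_{J(b)}w_{-b}\,A\,\omega,
\label{somm}
\end{equation}
where $J(b)$ consists of small positive circles about the points at infinity lying in $D_{\arg b}$.

c) Any function that is meromorphic on $D$, regular at the points at infinity, and satisfies (\ref{somm}) differs from $A$ by a constant.
\end{theorem}

The proof is given in Appendix~2. It uses the kernel
\begin{equation}
g(m,n)=\Bigl(\Res_{(0,0)}+\Res_{(0,\infty)}\Bigr)x^my^n\omega
=\Res_{x=0}\,x^{m-1}\frac{y^n-y^{-n}}{y-y^{-1}}\,dx .
\label{g}
\end{equation}
For $n\ne0$ the fraction is a polynomial of degree $|n|-1$ in $y+y^{-1}=\lambda-x-x^{-1}$. Hence
\begin{equation}
g(m,n)=0\quad\mbox{for }|m|\ge|n|,\qquad g(0,1)=1 .
\label{supp}
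\end{equation}

By Theorem~\ref{th_rep}~c), applying a lattice symmetry $\sigma$ to the whole problem replaces $A$ by $\pm A\circ\sigma^{-1}+{\rm const}$. So either face can be made the first face and brought to the position described in the next proposition.

\begin{proposition}
\label{pr_face}
Let the first face be the ray $n=\kappa m$, $m\ge0$, with $|\kappa|\le1$. Put $b_m=(m,\lfloor\kappa m\rfloor)$. Then on $D_{\phi_1}$
\begin{equation}
A=L+\sum_{m\ge1}c_m\,w_{b_m},\qquad c_m=\sum_{a\sim b_m}u(a),
\label{face}
\end{equation}
where $L$ is a Laurent polynomial in $x,y$, and the sequence $c_m$ is bounded.
\end{proposition}

\Proof The right ends of the edges crossing the face are the nodes with $-1<n-\kappa m\le0$, i.~e.\ the nodes $b_m$. For large $m$, the node $b_m$ and its neighbors on or below the face belong to $B$, so the edges at $b_m$ contribute $c_mw_{b_m}$ to $F_{\phi_1}[u]$. The finitely many remaining terms are absorbed in $L$. $\square$

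\vskip 6pt
Thus $A$ is essentially the generating function of the forces acting on either face.

\subsection{The main result}

We regard $A$ as a multivalued function on $\gR$. It is {\em holonomic} if
\begin{equation}
\sum_{j=0}^rM_j\,\partial^jA=0
\label{ode}
\end{equation}
for some Laurent polynomials $M_j(x,y)$ with $M_r\not\equiv0$ on $\gR$. It has {\em finitely many singular points} if it can be continued analytically along every path in $\gR\setminus\Sigma$, for some finite set $\Sigma$. An algebraic function is holonomic, and a holonomic function has finitely many singular points.

\begin{theorem}
\label{th_main}
a) If both faces are mirror faces, then $A$ is algebraic for every incident wave. It is given by (\ref{formula}) below and can be expressed by radicals.

b) If both faces are rational and at least one is not a mirror face, then $A$ has infinitely many singular points whenever $x_{\rm in}$ is transcendental over $\mathbb{Q}(K^2)$. In particular, it is then not holonomic.

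c) If a face is irrational, then $A$ is not holonomic for any incident wave.
\end{theorem}

The incident waves form a nonempty open subset of $\gR$, and only countably many of them are excluded in b). This gives a complete classification of the wedges.

\begin{corollary}
For any $K$ with $4-K^2\notin[-4,4]$ and any wedge, the following are equivalent:

a) both faces run along axes or diagonals of the lattice;

b) the transformant is algebraic for all incident waves;

c) the transformant is holonomic for uncountably many incident waves.
\end{corollary}

Up to lattice symmetries there are four such obstacles: the angles $\pi/4$ and $3\pi/4$, the right angle bounded by axes, and the right angle bounded by diagonals.

\section{Wedges with mirror faces}
\label{sec3}

Let $\phi_1,\phi_2\in\frac\pi4\ZZ$, so that $\Phi=N\pi/4$ with $N\in\{5,6,7\}$. Put
\[
W(\theta)=\wp(\theta-\phi_1),
\]
where $\wp$ is the Weierstrass function with the periods $2\Phi$ and $T$. The function $W$ does not depend on the incident wave. The next theorem contains Theorem~\ref{th_main}~a).

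\begin{theorem}
\label{th_mirror}
a) The transformant is
\begin{equation}
A(\theta)=\frac{(\partial W)(\theta_0)}{W(\theta)-W(\theta_0)}+{\rm const}.
\label{formula}
\end{equation}

b) The function $W$ obeys an equation $\mathcal{R}(W)=(x+x^{-1})(y+y^{-1})$, where $\mathcal R$ is a rational function of degree $N$.

c) The function $A$ has exactly $\nu=N/\gcd(N,4)$ branches over $\gR$. It is a sum of $\nu$ functions whose $\nu$-th powers are rational on $\gR$.
\end{theorem}

\Proof a) No edge has its ends strictly on opposite sides of an axis or a diagonal. So each edge crossed by $\Gamma_{\phi_j}$ has an end on the $j$-th face, where $u=0$. Hence, on $D_{\phi_j}$, the function $A=F_{\phi_j}[u]$ is a series in the waves $w_a$ with $a$ on that face. These waves are invariant under the reflection in the face, and Proposition~\ref{pr_cyl} gives
\begin{equation}
A(2\phi_j-\theta)=A(\theta)\quad\mbox{on }D_{\phi_j},\qquad j=1,2.
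\label{sym}
\end{equation}
The closed band $\phi_1\le\psi\le\phi_2$ lies in $D$, and its images under the group generated by the two reflections tile $\gC$. By (\ref{sym}), successive reflections continue $A$ to a meromorphic function on $\gC$, invariant under this group.

Thus $A$ is an elliptic function with the periods $2\Phi$ and $T$, even about $\phi_1$. Its poles are $\theta_0$ and $2\phi_1-\theta_0$. They are distinct modulo the periods, since $\phi_1<\psi(\theta_0)<\phi_2$. The fraction in (\ref{formula}) has the same periods, symmetry, poles and residues, so the difference is constant.

b) The function $(x+x^{-1})(y+y^{-1})$ is invariant under all lattice symmetries. So it has the periods $2\Phi$, $T$ and is even about $\phi_1$, which makes it a rational function of $W$. Its poles are the points at infinity. They are double, and $N$ of them lie in a period cell of $W$. Hence the degree of $\mathcal R$ is $N$.

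c) By (\ref{formula}), the period lattice of $A$ is exactly $2\Phi\ZZ+T\ZZ$. It contains $2\pi l$ if and only if $\nu$ divides $l$. Put
\[
A_j(\theta)=\frac1\nu\sum_{l=0}^{\nu-1}e^{-2\pi ijl/\nu}A(\theta+2\pi l),\qquad j=0,\dots,\nu-1 .
\]
Then $A=\sum_jA_j$, and each $A_j^\nu$ has the periods $2\pi$ and $T$. $\square$

\Remark For $\phi_1=\pi/2$, $\phi_2=2\pi$ one has $\nu=3$, and $A$ has four poles on the 3-sheet covering of $\gR$. This is the transformant of \cite{SK20,SK22}, up to normalization and the change $(x,y)\to(x^{-1},y^{-1})$. The obstacles of angles $3\pi/4$ and $\pi/4$ require radicals of orders 5 and~7.

\section{Wedges with rational faces}
\label{sec4}

\subsection{Propagation of singular points}

Let $\FF$ be the algebraic closure of $\mathbb{Q}(\lambda)$ in $\mathbb C$. A finite point of $\gR$ is {\em generic} if $x\notin\FF$.

Let $v=(q,p)$ be a primitive lattice vector, and put $\|v\|=\max(|p|,|q|)$. Counting the zeros of $w_v=x^qy^p$ at the points at infinity, one finds that this function has degree $|q+p|+|q-p|=2\|v\|$ on $\gR$. It is defined over $\FF$. So its critical values and its values at non-generic points lie in $\FF\cup\{\infty\}$, while its values at generic points do not.

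A {\em $v$-fiber} is a level set of $w_v$ passing through a generic point. It consists of $2\|v\|$ distinct generic points. A set of generic points is {\em $v$-closed} if it contains more than half of every $v$-fiber that it meets.

Suppose that $A$ has finitely many singular points. Let $S$ be the finite set of those generic points $s$ for which some branch of $A$, taken near $s$, does not extend holomorphically to a disc centered at $s$.

\begin{proposition}
\label{pr_prop}
If $v$ is the primitive vector of a rational face, then $S$ is $v$-closed.
\end{proposition}

\Proof Place the face as in Proposition~\ref{pr_face}, so that $v=(q,p)$ with $|p|\le q$. Choose a lattice vector $v'$ on which the form $qn-pm$ equals $-1$, and put $z=w_v$, $\xi=w_{v'}$. The vectors $v,v'$ are a basis of $\ZZ^2$, so $z$ and $\xi$ determine $x$ and $y$. At the nodes $b_m$ the form $qn-pm$ takes the values $0,-1,\dots,1-q$. Therefore (\ref{face}) can be written as
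\begin{equation}
A-L=\sum_{j=0}^{q-1}\xi^j\,U_j(z),
\label{vander}
\end{equation}
with $U_j$ holomorphic for $0<|z|<1$.

Let $s_1(z),\dots,s_{2q}(z)$ be the local inverses of $z$ near a generic value in the unit disc. The band $D_{\phi_1}=\{|z|<1\}$ is connected. So (\ref{vander}) gives $2q$ identities, one at each $s_i(z)$, whose left sides involve branches of the same multivalued function $A$. The values of $\xi$ at the $s_i(z)$ are distinct. Hence any $q$ of the identities form a nondegenerate Vandermonde system for the $U_j$. It follows that the $U_j$, and all $2q$ identities with them, can be continued along every path in the $z$-plane that avoids a certain finite set.

Now let $s\in S$. A branch of $A$ singular at $s$ is reached along some path from $s_1(z)$. We may perturb this path so that its projection avoids the finite set. Continue the identities along the projection. We get branches of $A$ near all the points of the fiber of $s$, one of them singular, which obey (\ref{vander}) with common $U_j$.

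Suppose that $q$ points of the fiber are not in $S$. The Vandermonde system at these points shows that all $U_j$ are holomorphic at $z(s)$. Then the chosen branch is holomorphic at $s$, which is false. So at least $q+1$ of the $2q$ points belong to $S$. $\square$

\subsection{Absence of finite closed sets}

The following statement is the key step of the paper.

\begin{proposition}
\label{pr_closed}
Let $v_1,v_2$ be non-parallel primitive vectors, at least one of which is not along an axis or a diagonal. Then no nonempty finite set of generic points is both $v_1$-closed and $v_2$-closed.
\end{proposition}

\Proof Suppose that $S$ is such a set, and that $v_1$ is not a mirror direction. Write $v_j=(q_j,p_j)$.

\Step{1. Removing a mirror direction.} If $v_2$ is a mirror direction and $\sigma$ is the reflection in its line, the $v_2$-fibers are the pairs $\{s,\sigma s\}$. Then $\sigma S=S$, so $S$ is also $\sigma v_1$-closed. The vector $\sigma v_1$ is not a mirror direction. It is not parallel to $v_1$, since $v_1$ is neither parallel nor orthogonal to $v_2$. Replacing $v_2$ by $\sigma v_1$, we may assume that neither vector is a mirror direction.

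\Step{2. Passing to Puiseux series.} Choose $s_0\in S$, and keep only the points of $S$ whose coordinates are algebraic over $\FF(x(s_0))$. The set remains closed. Embed the algebraic closure of this field, identically on $\FF$, into the field of complex Puiseux series in $t$, so that $x(s_0)$ goes to $t$. From now on the points of $S$ and of its fibers are solutions of (\ref{disp}) in Puiseux series.

By (\ref{disp}), each of them satisfies
\[
(\ord x,\ord y)=h\epsilon,\qquad h\ge0,\quad \epsilon=(\epsilon_1,\epsilon_2)\in\{1,-1\}^2 .
\]
Call $h$ the {\em level} of the point. For $v=v_1$ or $v_2$, the order $\ord w_v=h\,\epsilon\cdot v$ vanishes only if $h=0$. So we may discard the points of level zero. The set remains closed and contains $s_0$.

At a point of positive level put $X=x^{\epsilon_1}=Ct^h+\dots$, where $C\ne0$. Equation (\ref{disp}) gives $y^{\epsilon_2}=-X(1+\lambda X+O(X^2))$. Hence, for $v=(q,p)$,
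\begin{equation}
w_v=(-1)^pX^{\epsilon\cdot v}\bigl(1+\epsilon_2p\lambda X+O(X^2)\bigr).
\label{local}
\end{equation}
Put $d=|p|+|q|$ and $d'=\bigl||p|-|q|\bigr|$. Then $d>d'>0$ and $d+d'=2\|v\|$. Call the point {\em major} for $v$ if $|\epsilon\cdot v|=d$, and {\em minor} if $|\epsilon\cdot v|=d'$. It is major exactly when $\epsilon_1\epsilon_2pq>0$.

Consider a fiber $w_v=z$. Write the leading term of $(-1)^pz^{\pm1}$ as $Zt^e$, choosing the sign so that $e>0$. By (\ref{local}), the fiber consists of
\begin{itemize}
\item $d$ major points of level $e/d$, at which $C$ runs through all the $d$-th roots of $Z$;
\item $d'$ minor points of the higher level $e/d'$, at which $C$ runs through all the $d'$-th roots of $Z$.
\end{itemize}

\Step{3. The case $p_1q_1p_2q_2<0$.} Here every point is minor for one of the two vectors. Take a point of $S$ of the lowest level, and the fiber in which it is minor. The minor points make up less than half of that fiber. So $S$ contains one of its major points, which has a lower level. This is a contradiction.

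In the rest of the proof $p_1q_1p_2q_2>0$. The words ``major'' and ``minor'' then mean the same for both vectors.

\Step{4. A coloring.} Apply the automorphism $t^e\mapsto\exp(i\vartheta e)\,t^e$, with $\vartheta$ chosen so that $Z$ is non-real for all the fibers meeting $S$. Then $C$ is non-real at all their points. Give a major point the {\em color} $\sgn\im C$, and a minor point the color $-\sgn\im C$.

Each of these fibers has equally many points of the two colors. This is clear if $d$ and $d'$ are even. Otherwise both are odd. With $\varsigma=\sgn\im Z$, there are then $(d+\varsigma)/2$ roots of order $d$ in the upper half-plane, and $(d'-\varsigma)/2$ roots of order $d'$ in the lower one. The total is $(d+d')/2$. Consequently,
\begin{equation}
\mbox{$S$ contains points of both colors in every fiber that it meets.}
\label{colors}
\end{equation}

\Step{5. A potential.} Form a finite bipartite graph. Its vertices are the $v_1$-fibers and the $v_2$-fibers meeting $S$. Its edges are the points of $S$, each joining its two fibers. For a fiber $f$ on which $w_{v_j}=z$, let $z_0t^k$ be the leading term of $z$, and put
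\[
\Lambda(f)=\frac1{\lambda k}\log\frac{z}{z_0t^k}.
\]
This is a Puiseux series with positive exponents. Let a point of $S$ join the $v_1$-fiber $f_1$ to the $v_2$-fiber $f_2$. By (\ref{local}),
\[
\Lambda(f_j)=\frac1{\lambda h}\log\frac{X}{Ct^h}+\frac{\epsilon_2p_j}{h\,\epsilon\cdot v_j}\,X+O(X^2).
\]
Therefore
\begin{equation}
\Lambda(f_2)-\Lambda(f_1)=\frac{c}{h}\,Ct^h+o(t^h),\qquad
c=\frac{\epsilon_1\epsilon_2(p_2q_1-p_1q_2)}{(\epsilon\cdot v_1)(\epsilon\cdot v_2)} .
\label{jump}
\end{equation}
The number $c$ is real, nonzero, and unchanged under $\epsilon\to-\epsilon$. So it has one value $c_+$ at all major points and one value $c_-$ at all minor points. Interchanging $v_1$ and $v_2$ if necessary, assume that $c_+>0$.

\Step{6. An extremal fiber.} Take imaginary parts of the series coefficient by coefficient. Order real Puiseux series by the sign of the leading coefficient of their difference. Let $f_0$ be a vertex at which $\im\Lambda$ is maximal, and let $H$ be the level of its minor points. Let $\mathcal L$ be the set of vertices that can be reached from $f_0$ along minor edges, including $f_0$ itself.

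All minor points of one fiber have the same level. So every $f\in\mathcal L$ has its minor points at the level $H$, and its major points at a lower level. By (\ref{jump}), $\Lambda(f)-\Lambda(f_0)=O(t^H)$. Hence a step from $f$ along a major edge cannot increase $\im\Lambda$, for otherwise it would lead above $\im\Lambda(f_0)$. By (\ref{jump}) again, all major edges at $f$ have $\im C<0$ if $f$ is a $v_1$-fiber, and $\im C>0$ if $f$ is a $v_2$-fiber.

Now choose $f\in\mathcal L$ that minimizes the coefficient of $t^H$ in $c_-\im\Lambda(f)$. A minor edge leads from $f$ to another vertex of $\mathcal L$. By (\ref{jump}), all minor edges at $f$ have $\im C>0$ if $f$ is a $v_1$-fiber, and $\im C<0$ if $f$ is a $v_2$-fiber.

In either case all the points of $S$ in the fiber $f$ have the same color. This contradicts (\ref{colors}). $\square$

\vskip 6pt
\noindent{\bf Proof of Theorem~\ref{th_main}~b).} Suppose that $A$ has finitely many singular points. If $x_{\rm in}\notin\FF$, the pole $(x_{\rm in}^{-1},y_{\rm in}^{-1})$ is generic, so $S$ is nonempty. By Proposition~\ref{pr_prop}, $S$ is closed for the primitive vectors of both faces. They are not parallel, since $\pi<\Phi<2\pi$. This contradicts Proposition~\ref{pr_closed}. $\square$

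\Remark In \cite{SK22} the angle of incidence is defined by $\tan\phi_{\rm in}=(y_{\rm in}-y_{\rm in}^{-1})/(x_{\rm in}-x_{\rm in}^{-1})$. The hypothesis of Theorem~\ref{th_main}~b) holds whenever this tangent is transcendental over $\mathbb{Q}(K^2)$.

\section{Wedges with an irrational face}
\label{sec5}

Place the irrational face as in Proposition~\ref{pr_face}, so that $|\kappa|<1$, and put $\ell(m,n)=n-\kappa m$. We will show that a holonomic transformant produces a function forbidden by the following proposition.

\begin{proposition}
\label{pr_strip}
Let the translates of a function $V$ on $\ZZ^2$ span a finite-dimensional space. If $V$ vanishes at all nodes $a$ with $\ell(a)$ in some nonempty open interval, then $V=0$.
\end{proposition}

\Proof Let $\mathcal V$ be the span of the translates. For a bounded nonempty open interval $I$, let $\mathcal V_I$ be the subspace of the functions vanishing where $\ell\in I$. Choose $I$ with the largest $\dim\mathcal V_I$. By translation, all the intervals $I+\ell(a)$, $a\in\ZZ^2$, give the same dimension. If two of them overlap, their subspaces coincide, since both are contained in the subspace of the intersection. The set $\ell(\ZZ^2)$ is dense in the real line, so all these subspaces coincide. Their elements vanish everywhere. Thus the largest dimension is zero, and $V=0$. $\square$

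\vskip 6pt
\noindent{\bf Proof of Theorem~\ref{th_main}~c).} Suppose that $A$ obeys (\ref{ode}).

\Step{1. Choice of base nodes.} The coefficients $c_m$ of (\ref{face}) cannot decay faster than every exponential. Otherwise the series would be holomorphic at all finite points of $\gR$, and $A$ would have no pole at $\theta_0$. So the sequence $|c_m|\rho^m$ is unbounded for some $\rho>1$.

For each $j\ge1$ choose an index $k=k(j)\ge1$ that maximizes $|c_k|\rho^{-|k-j|}$. Then $c_k\ne0$, and
\begin{equation}
|c_m|\le\rho^{|m-k|}|c_k|\qquad\mbox{for all }m\ge1 .
\label{tame}
\end{equation}
The indices $k(j)$ are unbounded, for otherwise $c_j=O(\rho^{-j})$. Below, $k$ tends to infinity through these indices.

\Step{2. A limiting field.} For all $b\in\ZZ^2$ put
\[
U(b)=\Bigl(\Res_{(0,0)}+\Res_{(0,\infty)}\Bigr)w_{-b}A\,\omega .
\]
This function obeys (\ref{helm}) on the whole lattice. By (\ref{somm}), it equals $-u$ at the nodes of $\Omega$ with $|\arg b|<\pi/4$. Fix a node $a$. For large $k$, formulas (\ref{face}), (\ref{g}) and (\ref{supp}) give
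\begin{equation}
U(b_k+a)=\sum_{m\ge1}c_m\,g(b_m-b_k-a),
\label{conv}
\end{equation}
the contribution of $L$ being zero. Since $|\kappa|<1$, only the terms with $|m-k|$ below a bound depending on $a$ can be nonzero. By (\ref{tame}), the ratios $U(b_k+a)/c_k$ are bounded in $k$. Pass to a subsequence along which
\[
U(b_k+a)/c_k\to V(a)\quad\mbox{for all }a,\qquad \ell(b_k)\to\ell_0 .
\]

For large $m$, (\ref{conv}) and (\ref{supp}) give $U(b_m)=0$, because $|\lfloor\kappa m'\rfloor-\lfloor\kappa m\rfloor|\le|m'-m|$ for all $m'$. If $-1<\ell(a)+\ell_0<0$, then for large $k$ the node $b_k+a$ is one of the $b_m$. Hence $V$ vanishes at all such $a$. On the other hand, the definition of $c_k$ gives $|c_k|\le\sum_{a\sim0}|U(b_k+a)|$ for large $k$. So $V\ne0$.

\Step{3. Equations for the limit.} Let a Laurent polynomial act on lattice functions by the rule $(w_cV)(a)=V(a-c)$. Since $V$ obeys (\ref{helm}), it is annihilated by $x+x^{-1}+y+y^{-1}-\lambda$.

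Multiply (\ref{ode}) by $w_{-b}\,\omega$, take residues, and integrate by parts:
\begin{equation}
\Bigl(\Res_{(0,0)}+\Res_{(0,\infty)}\Bigr)A\sum_{j=0}^r(-\partial)^j(M_jw_{-b})\,\omega=0 .
\label{parts}
\end{equation}
By (\ref{omega}), $-\partial w_{-b}=\bigl(m(y-y^{-1})-n(x-x^{-1})\bigr)w_{-b}$ for $b=(m,n)$. Take $b=b_k+a$, so that $m=k+O(1)$ and $n=\kappa k+O(1)$. The sum over $j$ in (\ref{parts}) becomes
\[
k^r\bigl(M_rE^r+O(1/k)\bigr)w_{-b},\qquad E=(y-y^{-1})-\kappa(x-x^{-1}).
\]
Here $O(1/k)$ is a Laurent polynomial of bounded degree with coefficients $O(1/k)$. Divide (\ref{parts}) by $k^rc_k$ and pass to the limit. We find that $M_rE^r$ annihilates $V$.

The polynomial $M_rE^r$ is not identically zero on the irreducible curve (\ref{disp}). So the quotient of the ring of Laurent polynomials by our two annihilators is finite-dimensional. Hence the translates of $V$ span a finite-dimensional space. Together with Step~2, this contradicts Proposition~\ref{pr_strip}. $\square$

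\section{Conclusion}

The results for a convex Dirichlet wedge can be collected as follows.

\begin{enumerate}
\item Whatever the directions of the faces, the field has the Sommerfeld representation (\ref{somm}). The transformant is the flux (\ref{flux}), and it is unique up to a constant.
\item If both faces are axes or diagonals, the transformant is the algebraic function (\ref{formula}).
\item If a face is irrational, the transformant is never holonomic.
\item In the remaining cases the transformant has infinitely many singular points, provided that $x_{\rm in}$ is transcendental over $\mathbb{Q}(K^2)$.
\end{enumerate}

We have not been able to remove the last proviso. Our argument moves the pole of the incident wave to infinity on $\gR$ by a field embedding, and this is impossible when $x_{\rm in}$ is algebraic over $\mathbb{Q}(K^2)$. Whether one of these countably many waves can have an algebraic transformant for a non-mirror wedge remains open.

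\section*{Appendix~1. Proof of Proposition~\ref{pr_cyl}}

a) The function $\gamma\cdot(\cos\phi,\sin\phi)$ is harmonic and positive at the finite points of $D_\phi$, and it tends to zero on the boundary. This remains true when the boundary contains a point at infinity. In that case $\phi$ is a diagonal direction, and the function is a multiple of $\log|xy|$ or $\log|x/y|$, where the monomial tends to $-1$ at that point. By the maximum principle, each component of $D_\phi$ contains a point at infinity.

If $\phi$ is a diagonal direction, $D_\phi$ has only one such point, and we are done. Otherwise, after a rotation, $|\phi|<\pi/4$, and it remains to join $(0,0)$ to $(0,\infty)$ inside $D_\phi$. The change $(x,y,\lambda)\to(-x,-y,-\lambda)$ preserves $\gamma$, so we may assume that ${\rm Re}\,\lambda\ge0$. Let $y$ run over the negative half-axis, and let $x$ be the root of (\ref{disp}) with $|x|\le1$. Then
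\[
|x|+|x|^{-1}\ge\bigl|\lambda+|y|+|y|^{-1}\bigr|>|y|+|y|^{-1},
\]
and so $|x|<\min(|y|,|y|^{-1})$. This defines a continuous path from $(0,0)$ to $(0,\infty)$ on which $|\psi|\le\pi/4$. Hence $D_\phi$ is connected.

Bands with close values of $\phi$ share a point at infinity. Therefore $D$ and $\gC$ are connected too.

b) The surface $\gC$ is a connected infinite cyclic covering of a torus, so the integral of $\omega$ identifies it with a cylinder. Lift the rotation by $\pi/2$ to $\gC$ so that it adds $\pi/2$ to $\psi$. This lift preserves $\omega$, so it is a translation. Scale the coordinate $\theta$ so that the translation is $\theta\mapsto\theta+\pi/2$. Its fourth power generates the deck group, which gives the stated form of $\gR$.

Lift the reflection $(x,y)\mapsto(x,y^{-1})$ so that it takes $\psi$ to $-\psi$. It reverses $\omega$, so for a suitable origin it is $\theta\mapsto-\theta$. The other reflections are its compositions with the rotations. $\square$

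\section*{Appendix~2. Proof of Theorem~\ref{th_rep}}

\Step{Poles of the transformant.} By Proposition~\ref{pr_flux}, the finite poles of $A$ are the points of $D$ lying over $(x_{\rm in}^{-1},y_{\rm in}^{-1})$. There is at least one, since $\psi$ ranges on $D$ over an interval of length $\Phi+\pi>2\pi$. By (\ref{inc}), the corresponding wave grows along both faces. So at each such point $\phi_1+\pi/2<\psi<\phi_2-\pi/2$. This interval is shorter than $2\pi$, and the point is unique.

Consider a point at infinity in $D_\phi$. After a rotation it is $(0,0)$, and the ray of direction $\phi$ lies in the half-plane $m+n>0$. Both ends of an edge meeting this half-plane satisfy $m+n\ge0$, so the corresponding $w_a$ are regular at $(0,0)$. The edges at the origin contribute a constant to $F_\phi[u]$, because $u(0)=0$. Thus $A=F_\phi[u]$ is regular at the point. This proves a).

\Step{Nodes off the diagonals.} Let $b\in\Omega$ and $\phi=\arg b$. After a rotation, $|\phi|<\pi/4$. Taking residues in $A=F_\phi[u]$ term by term, we get
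\[
\frac1{2\pi i}\int_{J(b)}w_{-b}A\,\omega=\sum_{(a,a')}\bigl(u(a')\,g(a-b)-u(a)\,g(a'-b)\bigr).
\]
The edges at the origin contribute nothing, since $u(0)=0$ and $g(-b)=0$. Put $\ell(m,n)=n-m\tan\phi$. The other edges satisfy
\[
-1<\ell(a)\le0<\ell(a')\le1 .
\]
By (\ref{supp}), $g(c-b)\ne0$ implies $|\ell(c)|\ge1$, with equality only for $c=b\pm(0,1)$. So the only contribution comes from $a=b$, $a'=b+(0,1)$, and it equals $-u(b)$.

\Step{Nodes on the diagonals.} After a rotation, $b=(k,k)$ with $k\ge1$, and $J(b)$ encircles only $(0,0)$. Near this point, with $z=xy$,
\[
A={\rm const}+\sum_{j\ge1}z^j\bigl(u(j,j+1)+u(j-1,j)-(y+x^{-1})\,u(j,j)\bigr).
\]
The reflection $x\leftrightarrow y$ fixes this point and the function $z$, and it reverses $\omega$. So $z^l\omega$ has zero residue there for every integer $l$. By (\ref{disp}) and (\ref{omega}),
\[
(y+x^{-1})\,\omega=\frac\lambda2\,\omega+\frac{dz}{2z}.
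\]
Since $z$ has a double zero at $(0,0)$, the residue of $z^{-k}A\,\omega$ is $-u(k,k)$. This completes the proof of b).

\Step{Uniqueness.} Let $A'$ be the difference of two functions described in c). As $\Phi>\pi$, after a rotation all nonzero nodes with $|n|\le m$ belong to $\Omega$. Near $(0,0)$ and $(0,\infty)$ the function $A'$ is given by power series $A'_+(x)$ and $A'_-(x)$. Let $y$ denote the small root of (\ref{disp}).

The function $(A'_+-A'_-)/(y-y^{-1})$ vanishes at $x=0$. By (\ref{somm}) at the nodes $(m,0)$, $m\ge1$, all its other Taylor coefficients vanish as well. So $A'_+=A'_-$. Now (\ref{somm}) at the node $(m,1)$, $m\ge1$, says that the coefficient of $x^m$ in $A'_+$ is zero. For $m=1$ we use the fact that $(xy)^{-1}$ is regular at $(0,\infty)$, so this point may be added to the contour. Thus $A'$ is constant near $(0,0)$, and hence on the connected set $D$. $\square$

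\end{document}
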